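\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\KK}{\F_q((t^{-1}))}
\newcommand{\fr}[1]{\langle #1\rangle}
\DeclareMathOperator{\df}{def}

\title{On the Mixed Littlewood Problem with Several Primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite set of at least two prime numbers. Furstenberg's theorem on the joint action of two multiplications of the circle implies that
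$$\inf_{m\neq 0}\Big(|m|\prod_{p\in S}|m|_p\Big)^{\lambda}\cdot\|m\alpha\|\,=\,0$$
for every real number $\alpha$ and every exponent $\lambda$. The case $\lambda=1$ is the version with several primes of the mixed Littlewood Conjecture.

For Laurent series over a finite field, the corresponding statement is shown to be false for every $\lambda>1$, whatever the field and whatever the finite set of primes. As it is true for $\lambda<1$, its critical exponent is exactly $1$. A single series serves for all sets of primes, and it misses the exponent $1$ only by a quasi--logarithmic factor. For a given set of primes and a given $\lambda>1$, the series can be taken to be algebraic, and in characteristic $2$ to be an explicit quadratic irrational. The case $\lambda=1$ itself is not decided.

The proof controls the ranks of the Hankel matrices of all the relevant multiples of a series at once. The Frobenius map limits the number of matrices which can occur, and random rational perturbations keep these matrices close to full rank.
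\end{abstract}

\tableofcontents

\section{Introduction}

Write $\|x\|$ for the distance between a real number $x$ and the nearest integer. Given a finite set $S$ of prime numbers and an integer $m\neq0$, let
$$h_S(m)\,=\,|m|\prod_{p\in S}|m|_p .$$
This is what remains of $|m|$ once its prime factors lying in $S$ have been removed. Consider, for a real number $\alpha$ and an exponent $\lambda\ge0$, the relation
\begin{equation}\label{real}
\inf_{m\neq0}\,h_S(m)^{\lambda}\cdot\|m\alpha\|\,=\,0 .
\end{equation}
When $S$ consists of one prime and $\lambda=1$, its validity for all $\alpha$ is the \emph{mixed} (or \emph{$p$--adic}) \emph{Littlewood Conjecture} of De Mathan and Teuli\'e~\cite{MT}. The conjecture is open. Einsiedler and Kleinbock~\cite{EK} proved that the exceptions to it form a set of Hausdorff dimension zero.

\paragraph{}
A second prime changes the picture. Furstenberg~\cite{Fur} showed that, for distinct primes $p_1,p_2$ and an irrational $\alpha$, the numbers $p_1^ap_2^b\alpha$ are dense modulo one. Since $h_S$ equals $1$ on products of primes in $S$, relation~\eqref{real} holds for \emph{every} $\alpha$ and \emph{every} $\lambda$ as soon as $S$ has two elements. See~\cite{EK} for the link with the mixed conjecture and~\cite{BLMV} for an effective form of Furstenberg's theorem.

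\paragraph{}
The subject of this paper is the counterpart of this statement in positive characteristic. Let $\F_q$ be the field with $q$ elements. For $x\in\KK$, let $\deg x$ be the largest exponent of $t$ occurring in $x$ (with $\deg0=-\infty$) and let $|x|=q^{\deg x}$. The \emph{fractional part} of $x$ is the series
$$\fr{x}\,=\,x_1t^{-1}+x_2t^{-2}+\cdots$$
formed by its terms of negative degree, and $x_1,x_2,\dots$ are its \emph{digits}. A \emph{prime} is a monic irreducible polynomial in $\F_q[t]$. If $S$ is a finite set of primes, $U(S)$ stands for the set of all products of non--negative powers of its elements. A non--zero polynomial $N$ factors uniquely as $N=uM$, with $u\in U(S)$ and $M$ divisible by no prime in $S$. Set
$$H_S(N)\,=\,|M|\,=\,|N|\prod_{P\in S}|N|_P .$$

\begin{prob}\label{problem}
Let $S$ be a finite set of at least two primes. For which exponents $\lambda\ge0$ does the relation
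\begin{equation}\label{ff}
\inf_{N\neq0}\,H_S(N)^{\lambda}\cdot|\fr{N\Theta}|\,=\,0
\end{equation}
hold for every $\Theta\in\KK$?
\end{prob}

Dirichlet's theorem gives~\eqref{ff} for all $\lambda<1$. The analogy with the real case would suggest that it holds for all $\lambda$.

\paragraph{}
Earlier work on~\eqref{ff} over finite fields deals with one prime and with $\lambda=1$. Adiceam, Nesharim and Lunnon~\cite{ANL} found a counterexample for the prime $t$ in characteristic $3$, and Robertson~\cite{Rob} showed how to pass from $t$ to any other single prime. Garrett and Robertson~\cite{GR} then treated the characteristics $5$, $7$ and $11$, Adiceam and Badziahin~\cite{AB} those congruent to $3$ modulo $4$, and Lai and Sprang~\cite{LS} all odd ones. Characteristic $2$ is open; see~\cite{Hof} for the current state of these questions. None of these results allows the exponents of two primes to vary independently. A series drawn from Haar measure is of no help either: its multiples by the powers of one prime already have dense fractional parts, so that it satisfies~\eqref{ff} for every $\lambda$.

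\paragraph{}
On the dynamical side, Furstenberg's theorem is known to have no literal analogue. Over $\F_2$, multiplication by $t$ and by $t+1$ gives rise to Ledrappier's shift~\cite{Led}. Kitchens and Schmidt~\cite{KS} and Einsiedler~\cite{Ein} used the Frobenius map to build many closed invariant subsets of this shift. A counterexample to~\eqref{ff} requires more, namely an invariant set which keeps a prescribed distance from every rational function.

\paragraph{}
The main result provides such sets, with a distance which is very nearly the largest allowed by Dirichlet's theorem.

\begin{thm}\label{main}
Over every finite field $\F_q$, there is a series $\Theta\in\KK$ such that, for every finite set of primes $S$ and every $\varepsilon>0$,
$$\inf_{N\neq0}\;H_S(N)\cdot\exp\Big(\big(\log\log 3H_S(N)\big)^{1+\varepsilon}\Big)\cdot|\fr{N\Theta}|\,>\,0 .$$
Indeed, let $P_1,P_2,\dots$ be the primes, listed by non--decreasing degree. If the polynomials $A_k$ are drawn independently and uniformly subject to $\deg A_k<k!\deg P_k$, then the series
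\begin{equation}\label{series}
\Theta\,=\,\sum_{k=1}^{\infty}\left(\frac{A_k}{P_k^{\,k!}}\right)^{q^{k-1}}
\end{equation}
has this property almost surely.
\end{thm}

The exponential factor grows more slowly than any positive power of $H_S(N)$. This answers Problem~\ref{problem} for every $\lambda\neq1$.

\begin{coro}\label{critical}
For every finite field and every finite set of primes, relation~\eqref{ff} holds for all $\Theta$ when $\lambda<1$ and fails for some $\Theta$ when $\lambda>1$.
\end{coro}

Once $S$ and $\lambda$ are given, the failure already takes place among algebraic series.

\begin{thm}\label{algebraic}
For every finite field $\F_q$, every finite set of primes $S$ and every $\lambda>1$, relation~\eqref{ff} fails for some series which is algebraic over $\F_q(t)$.
\end{thm}

In characteristic $2$, an explicit quadratic irrational will do (Theorem~\ref{explicit}). The critical case $\lambda=1$ of Problem~\ref{problem} is \emph{not} settled here. Theorem~\ref{main} shows that, if~\eqref{ff} does hold in that case, then it does so by at most a quasi--logarithmic margin.

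\section{Reduction of the Problem to the Ranks of Hankel Matrices}

Let $x\in\KK$ have digits $x_1,x_2,\dots$ For integers $a,b\ge0$, define the $\F_q$--vector space
$$V(x;a,b)\,=\,\big\{M\in\F_q[t]\;:\;\deg M<a,\ \deg\fr{Mx}<-b\big\}.$$
If $M=\sum_{j=1}^{a}c_jt^{j-1}$, the $i^{\rm th}$ digit of $Mx$ is $\sum_jc_jx_{i+j-1}$. Thus $V(x;a,b)$ is the kernel of the Hankel matrix
\begin{equation}\label{hankel}
\big(x_{i+j-1}\big)_{1\le i\le b,\;1\le j\le a}.
\end{equation}
Exchanging $a$ and $b$ transposes this matrix.

\begin{defn}
Let $n$ be a real number. The \emph{defect} of $x$ up to $n$, denoted by $\df(x;n)$, is the least integer $\delta\ge0$ such that $V(x;a,b)=\{0\}$ for all integers $a,b$ satisfying
$$a\ge1,\qquad b\ge a+\delta,\qquad a+b\le n .$$
Given a finite set of primes $S$, the \emph{$S$--defect} of $x$ up to $n$ is
$$\Delta_S(x;n)\,=\,\max_{u\in U(S)}\df(ux;n).$$
\end{defn}

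The defect is non--decreasing in $n$ and vanishes when $n\le1$. When $n\ge1$, it is at most $n$ and it depends only on the first $\lfloor n\rfloor$ digits of $x$. It is a truncated variant of the \emph{deficiency} of Adiceam, Nesharim and Lunnon~\cite[\S2]{ANL}, who translate the problem with one prime into the language of Hankel matrices. The first point below is the part of that translation which is needed here.

\begin{lem}\label{rank}
Let $\delta$ be an integer such that $\df(x;n)\le\delta$.
\begin{enumerate}
\item If $M\neq0$ has degree $h$ and $2(h+1)+\delta\le n$, then $\deg\fr{Mx}\ge-(h+1+\delta)$.
\item If $a,b\ge1$ and $a+b\le n$, then
$$\dim V(x;a,b)\;\begin{cases}=\,0&\text{if } a-b\le-\delta,\\ \le\,a-b+\delta&\text{if } |a-b|<\delta,\\ =\,a-b&\text{if } a-b\ge\delta.\end{cases}$$
\end{enumerate}
\end{lem}

\begin{proof}
The first point says that $M\notin V(x;h+1,h+1+\delta)$, and this space is zero by definition. So is the space in the first case of the second point. In the third case, $V(x;b,a)=\{0\}$. The transpose of~\eqref{hankel} then has rank $b$, hence so does~\eqref{hankel}.

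In the middle case, let $a_0=\max\{b-\delta,0\}$, so that $a_0\le a$. The subspace $V(x;a_0,b)$ of $V(x;a,b)$ is zero, and its codimension is at most $a-a_0\le a-b+\delta$.
\end{proof}

Theorem~\ref{main} reduces to the following statement, to which Sections~\ref{sec:frob} to~\ref{sec:verify} are devoted.

\begin{thm}\label{maindefect}
Almost surely, the series~\eqref{series} has the following property. For every finite set of primes $S$ and every $\varepsilon>0$, the inequality
$$\Delta_S(\Theta;n)\,\le\,(\log n)^{1+\varepsilon}$$
holds for all large enough integers $n$.
\end{thm}

\begin{proof}[Deduction of Theorem~\ref{main}]
Fix $S$ and $\varepsilon$, and choose an integer $n_0$ such that
$$\Delta_S(\Theta;n)\le(\log n)^{1+\varepsilon/2}\le n/2\qquad\text{for all integers } n\ge n_0 .$$
Write $N=uM$ with $u\in U(S)$ and $H_S(N)=|M|=q^h$. Apply the first point of Lemma~\ref{rank} to $u\Theta$, with $n=\max\{n_0,4(h+1)\}$. This gives
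$$H_S(N)\cdot|\fr{N\Theta}|\,\ge\,q^{-1-(\log n)^{1+\varepsilon/2}} .$$
It remains to note that $\log n\le\log\log3H_S(N)+O(1)$, with a constant independent of $N$.
\end{proof}

\section{The Defect under the Frobenius Map}\label{sec:frob}

\subsection{Two Inequalities}

The \emph{degree} of a finite set of primes will mean the sum of the degrees of its elements. Let $S$ have degree $D$ and let $Q$ be a power of $q$. Dividing exponents by $Q$ shows that any $u\in U(S)$ can be written as
\begin{equation}\label{division}
u\,=\,w\,v^Q,\qquad\text{where}\quad v,w\in U(S)\quad\text{and}\quad\deg w\le QD .
\end{equation}
Here $w$ depends only on the exponents of $u$ modulo $Q$.

\begin{lem}\label{operations}
Let $x\in\KK$ and let $n$ be a real number.
\begin{enumerate}
\item For every non--zero polynomial $F$,
$$\Delta_S(x;n)\,\le\,\Delta_S(Fx;n)+\deg F .$$
\item For every power $Q\ge1$ of $q$, and with $n'=\min\{n,\;n/Q+1\}$,
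$$\Delta_S\big(x^Q;\,n-QD\big)\,\le\,Q\big(\Delta_S(x;n')+D+2\big).$$
\end{enumerate}
\end{lem}

\begin{proof}
Since $\fr{MFy}=\fr{F\fr{My}}$, one has $V(y;a,b)\subset V(Fy;a,b-\deg F)$ whenever $b\ge\deg F$. Taking $y=ux$ gives the first point.

For the second one, let $\delta=\Delta_S(x;n')$ and let $u=wv^Q$ be as in~\eqref{division}. Suppose that
$$M\in V(ux^Q;a,b),\qquad a\ge1,\qquad b\ge a+Q(\delta+D+2),\qquad a+b\le n-QD .$$
It must be shown that $M=0$. Set $y=vx$ and $a_1=a+QD$, so that $wM\in V(y^Q;a_1,b)$.

Raising to the power $Q$ amounts to substituting $t^Q$ for $t$. There are therefore polynomials $M_0,\dots,M_{Q-1}$ such that
$$wM=\sum_{r=0}^{Q-1}t^rM_r^Q,\qquad\text{and then}\qquad\fr{wMy^Q}=\sum_{r=0}^{Q-1}t^r\fr{M_ry}^Q .$$
In each sum, distinct terms involve distinct classes of exponents modulo $Q$, so that no cancellation occurs. Hence $Q\deg M_r<a_1$ and $Q\deg\fr{M_ry}<-b$ for all $r$. It follows that
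$$M_r\in V\big(y;\lceil a_1/Q\rceil,\lfloor b/Q\rfloor\big).$$
Now $\lfloor b/Q\rfloor-\lceil a_1/Q\rceil\ge(b-a_1)/Q-2\ge\delta$. Also, $\lceil a_1/Q\rceil+\lfloor b/Q\rfloor\le n'$, because $a_1+b\le n$. As $\df(y;n')\le\delta$, every $M_r$ vanishes, and so does $M$.
\end{proof}

\subsection{Outline of the Construction}

The series~\eqref{series} results from alternating two operations: taking a $q^{\rm th}$ power and adding a rational function. The first one may multiply the defect by about $q$, and the role of the second one is to undo this loss. The proof has three steps.
\begin{itemize}
\item Adding a random fraction whose denominator is a prime power of large degree removes a large defect, and is very unlikely to create a new one.
\item The first $n$ digits of the multiples of the series by the elements of $U(S)$ take few values. One choice of the fraction therefore serves for all of these infinitely many multiples.
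\item A downward induction over the tails of the series combines these two facts with Lemma~\ref{operations}.
\end{itemize}

\section{Random Rational Perturbations}

\subsection{Perturbing One Series}

The next lemma rests on an average over the numerators of a fixed denominator, as do the classical existence proofs for polynomial lattice point sets~\cite[Chapter~4]{Nie}. Its useful feature is that $\delta$ may be much smaller than the defect allowed by the assumption.

\begin{lem}\label{random}
Let $Z=P^e$ be a power of a prime, with $e\ge1$, and let $L=\deg Z$. Let $y\in\KK$, and let $n\ge1$ and $\delta\ge0$ be integers such that
$$\df(Zy;n-L)\le L/4\qquad\text{and}\qquad\delta\le L/4 .$$
If $A$ is uniformly distributed modulo $Z$, then
$$\mathbb{P}\big(\df(y+A/Z;n)>\delta\big)\,\le\,n\,(e+2)\,q^{-\delta}.$$
\end{lem}

\begin{proof}
The space $V(x;a,b)$ shrinks as $b$ increases. If the defect exceeds $\delta$, there is thus an integer $a\ge1$ such that, with $b=a+\delta$, one has $a+b\le n$ and $V(y+A/Z;a,b)\neq\{0\}$. There are at most $n$ values of $a$. Fix one of them. It suffices to show that the expected number of non--zero elements of $V(y+A/Z;a,b)$ is at most $(e+2)q^{-\delta}$.

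Let $M\neq0$ have degree less than $a$. Write
$$\gcd(M,Z)=P^i,\qquad M=P^iM',\qquad\ell=\deg P^{e-i}.$$
Then $\fr{MA/Z}$ is uniformly distributed among the $q^\ell$ fractions $B/P^{e-i}$ with $\deg B<\ell$. A non--zero fraction of this kind has degree at least $-\ell$, so distinct ones differ within their first $\ell$ digits. Consequently, the first $\ell$ digits of $M(y+A/Z)$ are uniformly distributed in $\F_q^\ell$.

If $b\le\ell$, the polynomial $M$ lies in $V(y+A/Z;a,b)$ with probability $q^{-b}$. All such polynomials together contribute at most $q^{a-b}=q^{-\delta}$ to the expectation.

Now fix one of the at most $e+1$ values of $i$ for which $b>\ell$. The probability is then at most $q^{-\ell}$. Furthermore, multiplying $\fr{M(y+A/Z)}$ by $P^{e-i}$ shows that it is zero unless
$$M'\in V(Zy;a',b'),\qquad\text{where}\quad a'=a-L+\ell\quad\text{and}\quad b'=b-\ell .$$
One may assume that $a'\ge1$, since otherwise there is no such $M'\neq0$. Note that $b'\ge1$ and that
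$$a'+b'\le n-L,\qquad a'-b'=2\ell-L-\delta .$$
Apply the second point of Lemma~\ref{rank} with the integer $\delta_0=\df(Zy;n-L)$.
\begin{itemize}
\item If $a'-b'\le-\delta_0$, this value of $i$ contributes nothing.
\item If $a'-b'\ge\delta_0$, it contributes at most $q^{a'-b'-\ell}=q^{\ell-L-\delta}\le q^{-\delta}$.
\item If $|a'-b'|<\delta_0$, then $2\ell<L+\delta+\delta_0\le3L/2$, whence $\ell+\delta_0\le L$. The contribution is at most $q^{a'-b'+\delta_0-\ell}=q^{\ell+\delta_0-L-\delta}\le q^{-\delta}$.
\end{itemize}
Adding up these contributions proves the lemma.
\end{proof}

\subsection{Perturbing All the Multiples at Once}

The following count expresses the self--similarity of multiplication under the Frobenius map, a property which also underlies the constructions in~\cite{Ein,KS}.

\begin{lem}\label{count}
Let $S$ be a set of $s$ primes with degree $D$. Let $F$ be a non--zero polynomial and $R$ a rational function such that $FR\in\F_q[t]$. Let $n$ be a power of $q$, and let $E$ be a positive multiple of $n$ such that $P^E\equiv1\pmod F$ for all $P\in S$. As $u$ runs through $U(S)$ and $x$ through $\KK$, the pair
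\begin{equation}\label{pair}
\big(u\bmod F,\ \text{the first $n$ digits of } u(R+x^n)\big)
\end{equation}
takes at most $E^sq^{D+1}$ values.
\end{lem}

\begin{proof}
Fix the exponents of $u$ modulo $E$, which can be done in $E^s$ ways. This determines $u$ modulo $F$, and therefore $\fr{uR}$. Since $n$ divides $E$, it also determines the factor $w$ in the decomposition $u=wv^n$ given by~\eqref{division}. Now
$$\fr{ux^n}=\fr{wz^n},\qquad\text{where } z=\fr{vx}.$$
If two fractional parts $z$ and $z'$ share their first $D+1$ digits, then $w(z-z')^n$ has degree at most $nD-n(D+2)<-n$. The first $n$ digits of $ux^n$ thus take at most $q^{D+1}$ values.
\end{proof}

\begin{prop}\label{simultaneous}
Keep the notation of Lemma~\ref{count}. Let $Z$ be a divisor of $F$ which is the $e^{\rm th}$ power of a prime outside $S$, with $e\ge1$, and let $L=\deg Z$. Let $W$ be a non--zero polynomial and let $\delta$ be an integer with $0\le\delta\le L/4$. Draw $A$ uniformly modulo $Z$. Then, except with probability at most
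\begin{equation}\label{failure}
E^sq^{D+1}n^2(e+2)\,q^{-\delta},
\end{equation}
the following holds for all $u\in U(S)$, all $x\in\KK$ and all integers $m\le n-\deg W$: with $y=uW(R+x^n)$,
\begin{equation}\label{implication}
\df(Zy;m-L)\le L/4\qquad\Longrightarrow\qquad\df(y+uA/Z;m)\le\delta .
\end{equation}
\end{prop}

\begin{proof}
The conclusion of~\eqref{implication} is trivial when $m\le0$, so at most $n$ values of $m$ matter. Fix one of them. The pair~\eqref{pair} determines $u$ modulo $Z$ and the first $m$ digits of $y$, hence also the first $m-L$ digits of $Zy$. For a given $A$, each side of~\eqref{implication} therefore depends on $(u,x)$ only through this pair.

For each value of the pair, select one $(u,x)$ which realises it. As $u$ is coprime to $Z$, the polynomial $uA$ is uniformly distributed modulo $Z$. By Lemma~\ref{random}, the implication fails for this $(u,x)$ with probability at most $n(e+2)q^{-\delta}$. Summing over $m$ and over the values counted in Lemma~\ref{count} gives~\eqref{failure}.
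\end{proof}

\section{Verifying the Properties of the Random Series}\label{sec:verify}

This section contains the proof of Theorem~\ref{maindefect}. With the notation of Theorem~\ref{main}, set, for $k\ge1$,
$$d_k=\deg P_k,\qquad Z_k=P_k^{\,k!},\qquad L_k=k!\,d_k,\qquad S_k=\{P_1,\dots,P_{k-1}\},$$
and let $D_k$ be the degree of $S_k$. There are at least $q^d/(2d)$ primes of each degree $d\ge1$. Therefore
\begin{equation}\label{degrees}
d_k\le k,\qquad D_k+1\le k^2,\qquad d_k=O(\log2k).
\end{equation}
The tails of the series~\eqref{series} are defined as
$$\Theta_k\,=\,\sum_{j\ge k}\left(A_j/Z_j\right)^{q^{j-k}}.$$
These sums converge, because the term of index $j$ has degree at most $-q^{j-k}$. They satisfy $\Theta_1=\Theta$ and
\begin{equation}\label{recursion}
\Theta_k\,=\,A_k/Z_k+\Theta_{k+1}^q .
\end{equation}

\subsection{Choosing the Numerators}

Fix $\eta\in(0,1)$. For integers $k,J\ge1$, set
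$$\delta(k,J)\,=\,\big\lceil C\,k\,(k+J)\log(k+J)\big\rceil,$$
where the constant $C=C(q,\eta)$ is provided by the next lemma.

\begin{lem}\label{choice}
If $C$ is large enough, the following holds with probability at least $1-\eta$. For all $k,J\ge1$ such that $\delta(k,J)\le L_k/4$,
\begin{equation}\label{step}
\Delta_{S_{k+1}}\big(\Theta_{k+1}^q;\,q^J-L_k\big)\le L_k/4\qquad\Longrightarrow\qquad\Delta_{S_k}\big(\Theta_k;\,q^J\big)\le\delta(k,J).
\end{equation}
\end{lem}

\begin{proof}
Fix such integers $k$ and $J$, and let $n=q^J$. Then
$$\Theta_{k+1}^q=R+\Theta_{k+J}^n,\qquad\text{where}\quad R=\sum_{j=k+1}^{k+J-1}(A_j/Z_j)^{q^{j-k}}.$$
The rational function $R$ is independent of $A_k$, and its denominator divides $F=(Z_k\cdots Z_{k+J-1})^n$. Let $q^g$ be the least power of $q$ which is at least $n\,(k+J)!$, and let
$$E\,=\,q^g\prod_{d=1}^{d_{k+J}}(q^d-1).$$
This is a multiple of $n$. If $P\in S_k$ and $k\le j<k+J$, then $P^{E/q^g}\equiv1$ modulo $P_j$. Raising this to the power $q^g$ gives $P^E\equiv1$ modulo $P_j^{q^g}$. Hence $P^E\equiv1\pmod F$.

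Condition on $R$ and apply Proposition~\ref{simultaneous} with $S=S_k$, $Z=Z_k$, $A=A_k$, $W=1$ and $\delta=\delta(k,J)$. In its conclusion, take $m=n$ and $x=\Theta_{k+J}$, so that $y=u\Theta_{k+1}^q$. On the one hand, $Z_ku\in U(S_{k+1})$ for all $u\in U(S_k)$. On the other, $y+uA_k/Z_k=u\Theta_k$ by~\eqref{recursion}. Thus~\eqref{implication} implies~\eqref{step}.

By~\eqref{degrees}, $\log E=O((k+J)\log(k+J))$. The probability~\eqref{failure} is therefore at most
$$q^{\,C_1k(k+J)\log(k+J)-\delta(k,J)}$$
for some constant $C_1=C_1(q)$. When $C$ is large enough, this is at most $\eta\,2^{-k-J}$ for all $k,J\ge1$. It remains to sum over $k$ and $J$.
\end{proof}

From now on, the numerators are assumed to satisfy the conclusion of Lemma~\ref{choice}. It will be shown that $\Theta$ then has the property stated in Theorem~\ref{maindefect}. Since $\eta$ is arbitrary, this is enough.

\subsection{The Downward Induction}

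Given $J\ge1$, let $k_J$ be the least positive integer such that
\begin{equation}\label{capacity}
L_k\,\ge\,4q\big(\delta(k+1,J)+D_{k+1}+2\big)\qquad\text{for all } k\ge k_J .
\end{equation}
The right--hand side is at most $C_2k^3J^2$ for some constant $C_2$. Moreover, for any $B>1$, one has $L_k\ge k!\ge C_2k^3B^k$ once $k$ is large in terms of $B$. For such $k$, the inequality holds as soon as $B^k\ge J^2$. Hence $k_J$ exists and, $B$ being arbitrary,
\begin{equation}\label{kJ}
k_J\,=\,o(\log J)\qquad\text{as } J\to\infty .
\end{equation}

\begin{lem}\label{induction}
For all $J\ge1$ and all $k\ge k_J$, one has $\Delta_{S_k}(\Theta_k;q^J)\le\delta(k,J)$.
\end{lem}

\begin{proof}
When $k\ge k_J$, inequality~\eqref{capacity} gives $\delta(k,J)\le\delta(k+1,J)\le L_k/4$. It thus suffices to check the assumption in~\eqref{step}. If $L_k\ge q^J$, which is the case for all large $k$, the defect appearing there is zero.

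Suppose now that the lemma holds for $k+1$, where $k\ge k_J$. Since $L_k\ge qD_{k+1}$, the second point of Lemma~\ref{operations} yields
$$\Delta_{S_{k+1}}\big(\Theta_{k+1}^q;q^J-L_k\big)\,\le\,q\big(\Delta_{S_{k+1}}(\Theta_{k+1};q^J)+D_{k+1}+2\big)\,\le\,q\big(\delta(k+1,J)+D_{k+1}+2\big).$$
By~\eqref{capacity}, this is at most $L_k/4$. The lemma therefore holds for $k$.
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem~\ref{maindefect}]
Choose $k_0\ge2$ such that $S\subset S_{k_0}$. Given a large integer $n$, let $J$ be the least integer such that $q^J\ge2n$, and set
$$k=\max\{k_J,k_0\},\qquad Q=q^{k-1},\qquad F=(Z_1\cdots Z_{k-1})^Q .$$
All the estimates below are meant as $n\to\infty$. By~\eqref{degrees} and~\eqref{kJ},
$$Q=J^{o(1)},\qquad D_k\le J^{o(1)},\qquad\delta(k,J)\le J^{1+o(1)}.$$
If $k=k_0$, then $L_{k-1}$ is a constant. Otherwise $k=k_J$, and the inequality in~\eqref{capacity} fails at the index $k-1$; that is, $L_{k-1}<4q(\delta(k,J)+D_k+2)$. In both cases,
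$$\deg F\,\le\,kQL_{k-1}\,\le\,J^{1+o(1)}.$$

The difference $F\Theta-F\Theta_k^Q$ is a polynomial, and $F\in U(S_k)$. From the first point of Lemma~\ref{operations},
$$\Delta_S(\Theta;n)\,\le\,\Delta_{S_k}(F\Theta;n)+\deg F\,\le\,\Delta_{S_k}\big(\Theta_k^Q;n\big)+\deg F .$$
When $n$ is large, $n\le q^J-QD_k$. The second point of that lemma and Lemma~\ref{induction} then give
$$\Delta_S(\Theta;n)\,\le\,Q\big(\delta(k,J)+D_k+2\big)+\deg F\,\le\,J^{1+o(1)}.$$
As $J=O(\log n)$, the theorem follows.
\end{proof}

\begin{rem}
Let $X$ be the closure of $\{\fr{u\Theta}:u\in U(S)\}$. This compact set is invariant under the map $x\mapsto\fr{Px}$ for every $P\in S$. Since $H_S(uM)\le|M|$, Theorem~\ref{main} shows that for every $\lambda>1$ there is $c>0$ such that
$$|\fr{Mx}|\,\ge\,c\,|M|^{-\lambda}\qquad\text{for all } x\in X \text{ and all } M\neq0 .$$
In the real case, by contrast, every non--empty closed subset of the circle which is invariant under multiplication by two distinct primes contains a rational point~\cite{Fur}.
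\end{rem}

\section{The Problem for Algebraic Series}

Throughout this section, $S$ is a finite set of primes with degree $D$, and $P\notin S$ is a prime of degree $d$.

\subsection{Periodic Numerators}

Repeating the numerators periodically makes the series algebraic. The defect is then controlled directly only in a finite range, and the Frobenius map carries this bound over to all larger scales.

\begin{proof}[Proof of Theorem~\ref{algebraic}]
Let $J$ be a large integer. Implied constants may depend on $q$, $S$ and $P$, but not on $J$. Set
$$Y=P^{J^2},\qquad Z=Y^{q-1},\qquad L=\deg Z,\qquad n=q^J,\qquad n_0=n-\deg Y .$$
Draw $A_0,\dots,A_{J-1}$ independently and uniformly among the polynomials of degree less than $L$, and read all indices modulo $J$. Define
$$\Phi_k=\sum_{j\ge0}\big(A_{k+j}/Y^q\big)^{q^j}\qquad\text{and}\qquad X_k=Y\Phi_k .$$
The series $\Phi_0$ is algebraic, because $\Phi_0-\Phi_0^n\in\F_q(t)$. Also,
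\begin{equation}\label{periodic}
X_k=Y\Phi_{k+1}^q+A_k/Z\qquad\text{and}\qquad Z\cdot Y\Phi_{k+1}^q=X_{k+1}^q .
\end{equation}

One has $\Phi_{k+1}^q=R_k+\Phi_k^n$, where the rational function $R_k$ does not involve $A_k$ and has a denominator dividing $F=Y^n$. Let $q^g$ be the least power of $q$ which is at least $J^2n$. As in the proof of Lemma~\ref{choice}, the integer $E=q^g(q^d-1)$ meets the requirements of Lemma~\ref{count}.

For each $k$, condition on $R_k$ and apply Proposition~\ref{simultaneous} with $A=A_k$ and $W=Y$. The bound~\eqref{failure} is $q^{O(J)-\delta}$. It is less than $1/J$ for a suitable integer $\delta=O(J)$, and this integer is at most $L/4$ when $J$ is large. Some choice of the numerators thus satisfies the conclusion of the proposition for all $k$. Fix such a choice. The conclusion holds for \emph{every} series $x$, so one may take $x=\Phi_k$, even though this series depends on $A_k$. In view of~\eqref{periodic}, for all $k$ and all integers $m\le n_0$,
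$$\Delta_S\big(X_{k+1}^q;m-L\big)\le L/4\qquad\Longrightarrow\qquad\Delta_S(X_k;m)\le\delta .$$
When $J$ is large, $L\ge qD+1$ and $q(\delta+D+2)\le L/4$. Lemma~\ref{operations} gives
$$\Delta_S\big(X_{k+1}^q;m-L\big)\,\le\,q\big(\Delta_S(X_{k+1};m-1)+D+2\big).$$
An induction on $m$, starting from the trivial case $m\le1$, therefore shows that
\begin{equation}\label{finite}
\Delta_S(X_k;n_0)\le\delta\qquad\text{for all } k .
\end{equation}

Now let $Q=q^k$, where $k\ge0$ is any integer. Then $Y^Q\Phi_0-X_k^Q$ is a polynomial. Both points of Lemma~\ref{operations}, together with~\eqref{finite}, yield
$$\Delta_S\big(\Phi_0;\,Q(n_0-D-1)\big)\,\le\,Q\kappa,\qquad\text{where}\quad\kappa=\delta+D+2+\deg Y=O(J^2).$$
Assume that $J$ is so large that $n_0-D-1-\kappa\ge n/2$. Given $N=uM$ with $u\in U(S)$ and $H_S(N)=|M|=q^h$, take $Q$ minimal such that $Qn\ge4(h+1)$. Then $2(h+1)+Q\kappa\le Q(n_0-D-1)$ and $Q\le1+4q(h+1)/n$. By the first point of Lemma~\ref{rank},
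$$-\deg\fr{N\Phi_0}\,\le\,h+1+Q\kappa\,\le\,\Big(1+\frac{4q\kappa}{n}\Big)(h+1)+\kappa .$$
Since $\kappa/n=O(J^2q^{-J})$, the factor in front of $h+1$ is at most $\lambda$ when $J$ is large enough. Relation~\eqref{ff} then fails for $\Phi_0$.
\end{proof}

\subsection{An Explicit Family}

Let $p$ be the characteristic of $\F_q$ and let $e$ be a positive multiple of $p$. Set $Z=P^e$ and $L=ed$. The map $x\mapsto(t+x^p)/Z$ is a contraction of the set of series of negative degree. It therefore has a unique fixed point $\xi$ in this set, and
\begin{equation}\label{xi}
Z\xi\,=\,t+\xi^p .
\end{equation}

\begin{thm}\label{explicit}
For every non--zero polynomial $N$,
$$H_S(N)^{\lambda}\cdot|\fr{N\xi}|\,\ge\,q^{-(L+D-1)},\qquad\text{where}\quad\lambda=p-1+\frac{(p-1)(D-1)+pd}{L-d}\cdotp$$
\end{thm}

The proof combines two known devices. One is the differentiation of the error term, as in the work of Osgood~\cite{Osg}. The other is a descent along the equation satisfied by the series, as used by Voloch~\cite{Vol} and De Mathan~\cite{dM} for algebraic series and by Lai and Sprang~\cite{LS} for the problem with one prime.

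\begin{proof}
For a reduced fraction $r=A/B$, define $h(r)$ by $H_S(B)=q^{h(r)}$, and let
$$\omega(r)\,=\,-\deg(\xi-r)-\deg B-h(r).$$
The number $\mu=\lambda-1$ is positive and satisfies $\mu(L-d)=(p-1)(L+D-1)-L+2d$. It will be shown by induction on $h(r)$ that $r\neq\xi$ and that
\begin{equation}\label{claim}
\omega(r)\,\le\,L+D-1+\mu\,h(r).
\end{equation}
Since $Z'=0$, differentiating~\eqref{xi} with respect to $t$ gives $\xi'=1/Z$.

Assume first that $r'\neq1/Z$. The denominator of $r'$ divides the product of $B$ by its distinct prime factors, and these factors have total degree at most $h(r)+D$. As $1/Z-r'$ is a non--zero rational function,
$$\deg(\xi-r)-1\,\ge\,\deg(1/Z-r')\,\ge\,-L-\deg B-h(r)-D .$$
Thus $\omega(r)\le L+D-1$.

Assume now that $r'=1/Z$. Then $Zr-t$ has zero derivative. Since $\F_q$ is perfect, $Zr-t=r_1^p$ for some reduced fraction $r_1=A_1/B_1$. Consequently,
$$Z(\xi-r)=(\xi-r_1)^p\qquad\text{and}\qquad r=\frac{A_1^p+tB_1^p}{ZB_1^p}\cdotp$$
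The numerator of this fraction is coprime to $B_1$ and has derivative $B_1^p$, so it is square--free. Up to a constant factor, therefore, $B=ZB_1^p/P^i$ with $i\in\{0,1\}$. As $P\notin S$,
$$h(r)=p\,h(r_1)+L-id\,>\,h(r_1).$$
The induction hypothesis applies to $r_1$. In particular $r_1\neq\xi$, whence $r\neq\xi$, and
\begin{align*}
\omega(r)\,=\,p\,\omega(r_1)-L+2id\,&\le\,p(L+D-1)+\mu p\,h(r_1)-L+2d\\
&=\,L+D-1+\mu\big(p\,h(r_1)+L-d\big).
\end{align*}
This implies~\eqref{claim}.

Finally, given $N\neq0$, let $r=A/B$ be the reduced form of $(N\xi-\fr{N\xi})/N$. Then $B$ divides $N$, and
$$|\fr{N\xi}|\,\ge\,|B|\cdot|\xi-r|\,=\,q^{-\omega(r)-h(r)}\,\ge\,q^{-(L+D-1)}H_S(B)^{-\lambda}\,\ge\,q^{-(L+D-1)}H_S(N)^{-\lambda}.\qedhere$$
\end{proof}

In characteristic $2$, the series $\xi$ is a quadratic irrational and $\lambda$ tends to $1$ as $e$ tends to infinity.

\begin{example}
Let $e\ge2$ be even and let $\xi\in\F_2((t^{-1}))$ be the root of negative degree of
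$$\xi^2+(t^2+t+1)^e\,\xi+t\,=\,0 .$$
Then, for all integers $a,b\ge0$ and all non--zero $M\in\F_2[t]$,
$$\big|\fr{t^a(t+1)^bM\xi}\big|\,\ge\,2^{-2e-1}\,|M|^{-1-5/(2e-2)}.$$
\end{example}

\subsection{On the Critical Exponent}

No quadratic irrational can reach the exponent $1$ when $t\in S$, by a theorem of De Mathan and Teuli\'e~\cite{MT}. The proof of Theorem~\ref{main} does not reach it either: the number of Hankel matrices to be controlled grows with their size, and the union bound in Proposition~\ref{simultaneous} costs the logarithm of this number. The following is left open.

\begin{qst}
Let $S$ contain at least two primes. Does~\eqref{ff} hold with $\lambda=1$ for every $\Theta\in\KK$? Can the exponential factor in Theorem~\ref{main} be replaced with a power of $\log3H_S(N)$, the power depending on $S$?
\end{qst}

\end{document}
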